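# Λ-coalescents in Lévy trees, and their multifractal spectrum without regular variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Berestycki and Schweinsberg embedded the Beta$(2-\alpha,\alpha)$-coalescent in the stable tree by a random time change, and deduced its multifractal spectrum. Such a time change exists only for stable trees. We show that, under a weak growth condition, a general $\Lambda$-coalescent embeds in the associated Lévy tree with no time change. Up to null sets, its metric measure space and one unit of local time of a level set split into the same countable family of compact pieces. We also compute the spectrum of thick points for every $\Lambda$-coalescent that comes down from infinity, and the spectrum of thin points whenever the number of blocks grows at most polynomially.

## 1. Introduction

### 1.1 Setting

Let $\Lambda$ be a finite measure on $[0,1)$ with total mass $|\Lambda|$. Put $\Lambda_0=\Lambda(\{0\})$ and $\nu(dx)=x^{-2}\Lambda(dx)$ on $(0,1)$. In the $\Lambda$-coalescent $\Pi$ [17], any $k$ of $b$ blocks merge at rate $\lambda_{b,k}=\int x^{k-2}(1-x)^{b-k}\Lambda(dx)$. Define
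$$\psi(q)=\frac{\Lambda_0q^2}{2}+\int(e^{-qx}-1+qx)\,\nu(dx),\qquad \varphi(q)=\frac{\psi(q)}q,\qquad T(q)=\int_q^\infty\frac{dp}{\psi(p)}.$$
We always assume $T<\infty$. Equivalently, the coalescent comes down from infinity: the number $N_t$ of blocks is finite for $t>0$ [7, 18]. Let $v$ be the inverse function of $T$.

The Evans space $S$ [11] is the completion of $\mathbb N$ for the distance given by the coalescence time. Its closed balls $B(x,t)$ correspond to the blocks of $\Pi(t)$, and the block frequencies define a probability measure $\eta$ on $S$. For $\gamma>0$ let
$$\mathrm{Thick}(\gamma)=\Big\{x:\liminf_{t\to0}\frac{\log\eta(B(x,t))}{\log t}\le\gamma\Big\},\qquad 
\mathrm{Thin}(\gamma)=\Big\{x:\limsup_{t\to0}\frac{\log\eta(B(x,t))}{\log t}\ge\gamma\Big\}.$$
We write $\dim$ for Hausdorff dimension.

### 1.2 Previous results

Berestycki, Berestycki and Schweinsberg [5, Theorem 1] obtained the Beta$(2-\alpha,\alpha)$-coalescent, $1<\alpha<2$, as the randomly time-changed genealogy of a random level of the $\alpha$-stable tree. Using results of Mörters and Shieh [16], they deduced [5, Theorem 5] that
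$$\dim \mathrm{Thick}(\gamma)=\alpha\gamma-1\quad\Big(\tfrac1\alpha\le\gamma<\tfrac1{\alpha-1}\Big),\qquad 
\dim \mathrm{Thin}(\gamma)=\frac{\alpha}{\gamma(\alpha-1)^2}-1\quad\Big(\tfrac1{\alpha-1}<\gamma\le\tfrac{\alpha}{(\alpha-1)^2}\Big).\tag{1}$$
J. and N. Berestycki [2] proved analogues of both theorems for Kingman's coalescent. Balança [1] treated thick points at all levels of a stable tree at once.

The method stops at the stable case. Birkner et al. [8] showed that no other continuous-state branching genealogy becomes an autonomous Markov process under such a time change.

For general $\Lambda$, Berestycki, Berestycki and Limic proved $N_t\sim v(t)$ [3]. They also constructed a small-time coupling with the $\psi$-branching process that compares *numbers* of blocks [4]. When $\Lambda$ has a density asymptotic to $Ax^{1-\alpha}$, the dimension of $S$ [6] and its tangent cones [19] are known. I know of no isometric embedding, and no multifractal spectrum, for general $\Lambda$.

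### 1.3 New results

Let $H$ be the $\psi$-height process [9], run for all time, and fix a level $a>0$. An *individual at depth* $t\in(0,a]$ is an excursion of $H$ above $a-t$ that reaches $a$. Individuals are ordered from left to right.

A *ray* is a nested choice of one individual at each depth. It represents a point of the Lévy forest at level $a$. The distance between two rays is the depth at which they separate, which is half their tree distance. Let $\ell$ be the local time measure at level $a$, and let
$$\mathcal L=\{x:\ \ell\{y:y<x\}\le1\}$$
be the first unit of local time.

**Theorem 1 (embedding).** *Assume*
$$\log v(t)=O(t^{-\theta})\ \text{ as }t\to0,\text{ for some }\theta<1/2.\tag{H1}$$
*Then $(S,\eta)$ and $H$ can be coupled so that almost surely the following holds. There are countably many disjoint compact sets $\mathcal L_i\subset\mathcal L$ and disjoint compact sets $S_i\subset S$ with*
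$$\sum_i\ell(\mathcal L_i)=\sum_i\eta(S_i)=1,$$
*and a map $\Phi$ that is a measure-preserving isometry from $\mathcal L_i$ onto $S_i$ for every $i$.*

Condition (H1) holds as soon as $\psi(q)\ge q(\log q)^{3+\varepsilon}$ for large $q$. No density or regular variation is required, and a Kingman component is allowed.

To express the theorem in terms of partitions, sample $x_1,x_2,\dots$ independently from $\ell|_{\mathcal L}$. The points $\Phi(x_i)$ generate a $\Lambda$-coalescent $\Pi$. Keeping finitely many pieces gives, for each $\varepsilon>0$, a set $J\subset\mathbb N$ of density at least $1-\varepsilon$ and a time $\tau>0$ with the following property. For all $t\le\tau$ and $i,j\in J$, the integers $i,j$ share a block of $\Pi(t)$ *if and only if* $x_i,x_j$ lie in the same excursion above $a-t$.

For the spectrum, define
$$D=\liminf_{q\to\infty}\frac{\log q}{\log\varphi(q)}\in[1,\infty],\qquad \beta=\inf\Big\{p>0:\int x^p\,\nu(dx)<\infty\Big\}.$$
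Since $\psi(q)\ge c\,\nu([1/q,1))$, we have $\beta\le1+1/D$. If $\Lambda_0>0$, then $D=1$.

**Theorem 2 (thick points).** *For every $\Lambda$-coalescent that comes down from infinity, almost surely, for all $\gamma\in(0,D)$: the set $\mathrm{Thick}(\gamma)$ is empty if $\beta\gamma<1$, and otherwise it is nonempty with dimension $\beta\gamma-1$.*

This is an analogue of Jaffard's theorem for Lévy processes [13]. For thin points, put $n_\gamma(p)=\max(p,\varphi(p)^\gamma)$ and
$$f(\gamma)=\limsup_{p\to\infty}\ \inf_{q\ge n_\gamma(p)}\ \frac{\log\big(q\,\psi(p)/\psi(n_\gamma(p))\big)}{\log\varphi(q)}.$$
Clearly $f\le D$.

**Theorem 3 (thin points and joint spectrum).** *Assume*
$$\varphi(q)\ge q^c\ \text{ for some }c>0\text{ and all large }q,\tag{H2}$$
*or equivalently that $v(t)$ grows at most polynomially in $1/t$. Almost surely:*

1. *For all $\gamma>0$, $\mathrm{Thin}(\gamma)$ is empty if $f(\gamma)<0$, and otherwise it is nonempty with dimension $f(\gamma)$.*
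2. *For all $\gamma_1\in(0,D)$ and $\gamma_2>0$, if $\min(\beta\gamma_1-1,f(\gamma_2))\ge0$, then $\mathrm{Thick}(\gamma_1)\cap\mathrm{Thin}(\gamma_2)$ is nonempty and this minimum is its dimension.*
3. *For all $\gamma\ge D$, $\dim\mathrm{Thick}(\gamma)=\dim S=D$.*

**Examples.** Suppose only that $\log\psi(q)/\log q\to\alpha\in(1,2)$. Then $\beta=\alpha$ and $D=1/(\alpha-1)$. For $\gamma>D$ the infimum in $f$ is asymptotically attained at $q=n_\gamma(p)=p^{\gamma(\alpha-1)+o(1)}$, and we recover (1), including its endpoints. This covers, for instance, the atomic measure $\sum_{j\ge1}2^{-(2-\alpha)j}\delta_{2^{-j}}$.

For $\Lambda=\delta_0+\mathrm{Beta}(2-\alpha,\alpha)$ the spectrum is discontinuous. The thick part equals $\alpha\gamma-1$ on $[1/\alpha,1)$ and jumps to $1$ at $\gamma=1$.

**Scope.** The embedding of [5] is global after a time change. Ours is piecewise and has no time change, so it extends that result without formally containing it. Theorems 2 and 3 do contain [5, Theorem 5]. They concern $\eta$-null sets and are proved independently of Theorem 1. I do not claim that (H1) or (H2) is necessary.

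## 2. Preliminaries

Constants $c,C$ may change from line to line, and "w.h.p." means with probability tending to one.

The function $\varphi$ is increasing and concave with $\varphi(0)=0$, so
$$1\le\varphi(q)/\varphi(p)\le q/p\qquad(p\le q).\tag{2}$$
Consequently
$$T(q)\ge\frac1{\varphi(q)},\qquad\text{and under (H2),}\quad T(q)\le \frac{C\log q}{\varphi(q)}\ \text{ for large }q.\tag{3}$$
For the second bound, split the integral at $q^{1/c}$. The first bound gives $s^dv(s)\to\infty$ as $s\to0$, for every $d<D$.

**Speed.** Almost surely, for every $\theta<1/2$,
$$N_t/v(t)=1+O(t^\theta)\qquad(t\to0).\tag{4}$$
When $\Lambda$ is carried by $[0,1/4]$, [3, Proposition 12] states that
$$\mathbb P\Big(\sup_{t\le s\wedge\tau}|\log (N_t/v(t))|>24s^\theta\Big)=O(s^{1-2\theta}),$$
where $\tau>0$ is the time at which $N$ falls below a fixed constant. Borel–Cantelli along dyadic $s$ gives (4). The pure Kingman case is classical.

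In general, restrict $\Lambda$ to $[0,1/4]$ and mark the resulting functions with a tilde. The coalescent is unchanged up to a positive time, and $0\le\varphi-\tilde\varphi\le A$ for a constant $A$. The function $y=e^{-At}\tilde v$ satisfies $y'\le-\psi(y)$, so $y\le v$. Thus $v\le\tilde v\le e^{At}v$, and (4) follows.

**Rates.** A given block merges with at least one of $n$ other given blocks at rate
$$\rho_n=\Lambda_0n+\int x\,(1-(1-x)^n)\,\nu(dx).$$
The mean rate of decrease from $n$ blocks is
$$\psi_n=\sum_k(k-1)\binom nk\lambda_{n,k}=\rho_0+\dots+\rho_{n-1}.$$
We have $\rho_n\asymp\varphi(n)$, and $\psi_n\asymp\psi(n)$ for $n\ge2$. The sequence $\rho_n$ is increasing and concave, with $\rho_0=0$. Hence
$$\frac{\rho_n}n\ \text{ and }\ \frac{\psi_n}{n(n-1)}\ \text{ are nonincreasing},\qquad \frac{\rho_{n-1}}{\psi_n}\le\frac2n.\tag{5}$$
If $N^n_t$ is the number of blocks of $\Pi(t)$ meeting $[n]=\{1,\dots,n\}$, then
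$$\mathbb E(n-N_t^n)\le t\psi_n\le Cnt\varphi(n).\tag{6}$$

We use the paintbox property: given $(S,\eta)$, the integers may be regarded as an i.i.d. sample from $\eta$ [11, 12].

**Lemma 4 (urn description).** *Given $(N_t)$, the coalescent tree can be generated from the root as follows. At each time $r$ with $N_{r-}-N_r=k-1\ge1$, one of the $N_r$ blocks, chosen uniformly and independently, splits into $k$ blocks. If $N_s(B)$ is the number of blocks of $\Pi(s)$ contained in a block $B$, then $\eta(B)=\lim_{s\to0}N_s(B)/N_s$ almost surely.*

*Proof.* Given $N$, the sets of merging blocks are independent and uniform. Relabel the blocks between consecutive mergers by independent uniform permutations. The successive parent maps are then independent. Each is uniform among the surjections with one fibre of size $k$ and all other fibres of size one. Revealing them from the root gives the first claim.

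It follows that $N_s(B)/N_s$ is a bounded martingale as $s$ decreases. Moreover, $\eta(B)$ is the total mass of a uniform sample of $N_s(B)$ blocks of $\Pi(s)$. Its conditional mean is $N_s(B)/N_s$. Its conditional variance is at most the sum of the squared masses at time $s$, whose expectation is $\mathbb P(1\text{ and }2\text{ have merged by }s)\le|\Lambda|s$. This identifies the limit. ∎

## 3. Proof of Theorem 1

We use three facts about the Lévy forest.

**(L1)** There are infinitely many individuals at depth $a$. As the depth $t$ decreases, each individual independently splits into $k\ge2$ consecutive individuals at rate
$$b_k(t)=v(t)^{k-1}|\psi^{(k)}(v(t))|/k!.$$
This is the description of the reduced tree in [9, Theorem 2.7.1]. An individual splitting at depth $t$ still counts as one individual at depth $t$.

**(L2)** Almost surely, the $\ell$-mass of each individual is the limit, as $s\to0$, of its number of descendants at depth $s$ divided by $v(s)$ [10, Theorem 4.2].

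**(L3)** The measure $\ell$ has infinite mass and no atoms. Indeed, by the Ray–Knight theorem [9, Theorem 1.4.1], the mass of an individual at depth $t$ has mean $1/v(t)$ and second moment $|\Lambda|t/v(t)$. An individual at depth $a$ has on average $v(t)/v(a)$ descendants at depth $t$. The sum of their squared masses therefore has mean $|\Lambda|t/v(a)\to0$.

By (L2), it suffices to couple $S$ with the branching forest of (L1).

### Step 1: coupling the sizes of events

Build $\Pi$ from Poisson points $(r,x)$ of intensity $dr\,\nu(dx)$, each carrying an independent unit-rate Poisson process $\xi$. Put $y=-\log(1-x)$. The $i$th block takes part in the merger if $\xi$ has a point in $((i-1)y,iy]$, which has probability $x$. To the same point attach
$$k'_r=\max\big(1,\xi(0,v(r)x]\big).$$

For the Kingman part, use points $(r,z)\in(0,\infty)^2$ of intensity $\Lambda_0\,dr\,dz$. Merge the $\lceil z\rceil$th pair of blocks in the list $(1,2),(1,3),(2,3),(1,4),\dots$, if it exists. Put $k'_r=1+\mathbf 1\{z\le v(r)^2/2\}$.

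In both cases let $k_r=1+N_{r-}-N_r$. The pairs $(r,k'_r)$ with $k'_r\ge2$ form a Poisson process of intensity $v(r)b_k(r)\,dr$, and
$$\sum_k(k-1)vb_k=\psi(v),\qquad\sum_kk(k-1)vb_k=|\Lambda|v^2.\tag{7}$$

List the times in $(0,a)$ with $\max(k_r,k_r')\ge2$ as $r_1>r_2>\dots\downarrow0$, and put $r_0=a$. Write $n_j=N_{r_j}$, $v_j=v(r_j)$, $k_j=k_{r_j}$ and $k'_j=k'_{r_j}$. We claim that almost surely
$$\sum_j\frac{e_j}{v_j}<\infty,\qquad\text{where }\ e_j=|k_j-k_j'|+(k'_j-1)\Big|1-\frac{v_j}{n_j}\Big|.\tag{8}$$

The finitely many points with $x>1/2$ may be ignored. Let $h(z)=\max(1,\xi(0,z])$, so that $\mathbb Eh(z)=z+e^{-z}$. Given $N_{r-}=n$, both $k_r$ and $h(nx)$ are at most $h(ny)$. In each case the mean difference is at most $n(y-x)\le nx^2$.

Since $h$ is monotone, $\mathbb E|h(nx)-h(vx)|=|\mathbb Eh(nx)-\mathbb Eh(vx)|$. Adding the Kingman part, we see that $\sum|k_r-k'_r|$ has compensator with density at most
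$$|\psi(N_r)-\psi(v(r))|+CN_r .$$

By (H1) and the identity $\varphi(v)=-(\log v)'$, there is $\theta'<1/2$ with $\int_0^ar^{\theta'}\varphi(v(r))\,dr<\infty$. By (2) and (4), the density above divided by $v(r)$ is almost surely $O(1+r^{\theta'}\varphi(v(r)))$. Thus $\sum|k_j-k_j'|/v_j$ has an almost surely finite compensator, and so it is finite.

By (7), $\sum r_j^{\theta'}(k_j'-1)/v_j$ has mean $\int_0^ar^{\theta'}\varphi(v(r))\,dr<\infty$. Together with (4), this proves (8).

Next put $y_j=(k'_j-1)/v_j$. By (7), the process $\sum_{r_j>s}y_j$ has independent increments, mean $\log(v(s)/v(a))$ and variance at most $a|\Lambda|$. Also $\mathbb E\sum y_j^2\le a|\Lambda|$. Hence $\sum_{r_j>s}\log(1+y_j)-\log v(s)$ converges almost surely as $s\to0$. Therefore
$$c_j:=\lim_{i\to\infty}\frac{v_j}{v_i}\prod_{j\le l<i}(1+y_l)\ \text{ exists, and }\ c_j\to1.\tag{9}$$

### Step 2: growing the two trees together

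Keep only $N$ and the sequence $(r_j,k'_j)$ from Step 1. We regrow the coalescent tree using Lemma 4, making independent choices above time $a$.

The forest of (L1) can be generated from Poisson points $(r,u,k)$, $u>0$, of intensity $b_k(r)\,dr\,du$: at such a point, the $\lceil u\rceil$th individual from the left splits into $k$.

Sample the points with $u>v(r)$ independently of Step 1. Let $\mathcal G$ be generated by these points, $N$ and $(r_j,k'_j)_j$. The remaining points will be $(r_j,U_j,k_j')$, where given $\mathcal G$ the $U_j$ are independent and uniform on $(0,v_j]$. A split into one child does nothing.

*Generation $j$* means the individuals at depth $r_j$ in the forest, and the blocks at time $r_j$ in the coalescent. *Window $j$* consists of the first
$$m_j=\min(n_j,\lfloor v_{j-1}\rfloor)$$
individuals of generation $j$. No point with $r_j<r<r_{j-1}$ affects the first $m_j$ positions. So window $j$ is already present immediately after the split at $r_{j-1}$. Since $n_j=N_{r_{j-1}-}$, (4) gives
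$$m_j\sim n_j\sim v_j.\tag{10}$$

We construct injections $\pi_j$ from window $j$ into the blocks of generation $j$, and call $\pi_j(A)$ the *partner* of $A$. Choose $\pi_1$ arbitrarily. Let $\mathcal H_j$ be generated by $\mathcal G$ and all choices made before the split at $r_j$.

Given $\mathcal H_j$, choose $U_j$ uniformly and choose uniformly the block that splits into $k_j$. Couple these choices so that each individual of window $j$ is chosen together with its partner with probability $1/\max(n_j,v_j)$. This is possible because the two marginal probabilities are $1/v_j$ and $1/n_j$. Each choice is conditionally uniform, so both trees have the correct laws.

An individual $A$ of window $j+1$ whose parent lies in window $j$ is called *inherited* if $\pi_{j+1}(A)$ is a child of the parent's partner, and *lost* otherwise. Choose $\pi_{j+1}$ to maximise the number of inherited individuals. Any partial injection can be extended, since $m_{j+1}\le n_{j+1}$.

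Only the individual that splits can have lost children. It has at most $(k_j'-k_j)_+$ of them if its partner is also chosen, and at most $k'_j-1$ otherwise. The probability that a window individual is chosen without its partner is at most $(1-v_j/n_j)_+$. Thus
$$\mathbb E[\text{number of lost individuals in generation }j+1\mid\mathcal H_j]\le e_j.\tag{11}$$

### Step 3: almost every ray is eventually inherited

Call an individual *safe* if it and all its descendants lie in the windows of their generations.

Let $A$ belong to generation $j$. Count its descendants in generation $i$ whose whole line from $A$ lies in windows. From generation $i$ to $i+1$, this count is multiplied in conditional mean by at most $1+y_i$. By (L2), (9) and Fatou's lemma,
$$\mathbb E\big[\ell(A)\mathbf 1\{A\text{ safe}\}\mid\mathcal H_j\big]\le c_j/v_j.\tag{12}$$

By (8), (11) and (12), the sum of the masses of all lost safe individuals has $\mathcal G$-conditional mean at most $\sum_j e_jc_{j+1}/v_{j+1}<\infty$. So almost surely, $\ell$-almost every ray has only finitely many ancestors that are both lost and safe.

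Let $X=\{x:\ell\{y\le x\}<1\}$. By (L3), $\ell(X)=\ell(\mathcal L)=1$. Write $x_j$ for the ancestor of $x$ in generation $j$.

If $x\in X$, then for some $j$ the individuals of generation $j$ up to and including $x_j$ have total mass less than one. Their descendants occupy the first positions. By (L2) and (10), these descendants lie in window $i$ for all large $i$. Hence $x_i$ is safe for all large $i$.

Let $Y$ be the set of rays $x$ such that $x_j$ is inherited for all large $j$. We have shown that $\ell(X\setminus Y)=0$.

Conversely, let $x\in Y$. The individuals to the left of $x_j$ have fewer than $m_i$ descendants in generation $i$, for all large $i$. Their total mass is therefore at most one. Thus $Y\subset\mathcal L$ and $\ell(Y)=1$.

### Step 4: the isometries

For $x\in Y$, the blocks $\pi_j(x_j)$ are eventually nested and define a point $\Phi(x)\in S$. The map $\Phi$ is injective because the $\pi_j$ are.

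For a window individual $A$, let $R(A)$ be the compact set of rays through $A$ whose later ancestors are all inherited. Suppose two rays of $R(A)$ have their last common ancestor in generation $j$. They separate at depth $r_j$. Their images share a block in generation $j$ but not in generation $j+1$, so they too are at distance $r_j$. Hence $\Phi$ is an isometry on $R(A)$.

Let $\kappa_i$ count the descendants of $A$ in generation $i$ whose line after $A$ is entirely inherited. The union of their partners decreases to $\Phi(R(A))$. By Lemma 4, its mass has conditional mean $\kappa_i/n_i$ given $\mathcal H_i$. Dominated convergence for conditional expectations (Hunt's lemma) yields
$$\eta(\Phi(R(A)))=\lim_i\kappa_i/n_i .$$

Let $R_h=\{x\in R(A):x_h\text{ is safe}\}$. For $i\ge h$, (12) gives $\mathbb E[\ell(R_h)\mid\mathcal H_i]\le\kappa_ic_i/v_i$. Let $i\to\infty$, using (9), (10) and martingale convergence, and then let $h\to\infty$. By Step 3 we obtain
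$$\ell(R(A))\le\eta(\Phi(R(A))).\tag{13}$$

As $A$ ranges over the window individuals that are not inherited, the sets $R(A)$ partition $Y$. Their images are disjoint, so
$$1=\sum_A\ell(R(A))\le\sum_A\eta(\Phi(R(A)))\le1.$$
Hence (13) is an equality for each such $A$.

For every $i$, the set $R(A)$ is the disjoint union of the sets $R(A')$ over the $\kappa_i$ descendants above. So (13) is an equality for those as well. These sets, together with $\varnothing$, form a π-system generating the Borel sets of $R(A)$. Thus $\Phi$ preserves measure on $R(A)$. Taking the nonempty sets $R(A)$ of the partition as the $\mathcal L_i$ proves Theorem 1. ∎

## 4. Tools for the spectrum

### 4.1 Blocks that avoid merging

**Lemma 5.** *Start the coalescent from $b\ge2$ blocks, and let $t\le1$.*

*(a) Suppose $\Lambda$ is carried by $[0,1/2]$. If $I$ is the event that a given initial block has not merged by time $t$, then $\mathbb E[1/\psi_{N^b_t};\,I]\le C/\psi_b$.*

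*(b) Let $Q=\prod(1-k/m)$, where the product is over the mergers up to time $t$ and a merger involves $k$ of the $m$ blocks then present. With probability at least $1-Ct$,*
$$Q\ge e^{-2}\,\psi_{N_t^b}/\psi_b .$$
*Given the path $N^b$, each initial block is unmerged at time $t$ with probability $Q$, and these events have pairwise nonpositive correlations.*

*Proof.* (a) Kill the chain when the given block merges. From state $m$, it is killed at rate $\rho_{m-1}$ and jumps to $m-k+1$ at rate $\binom{m-1}k\lambda_{m,k}$, for $2\le k\le m-1$. By (5),
$$y:=1-\frac{\psi_{m-k+1}}{\psi_m}\le\frac{(k-1)\rho_{m-1}}{\psi_m}\le\frac{2(k-1)}m .$$
Using (5) again,
$$\frac{\psi_m}{\psi_{m-k+1}}-1=y+y^2\frac{\psi_m}{\psi_{m-k+1}}\le\frac{(k-1)\rho_{m-1}}{\psi_m}+\frac{4k(k-1)}{(m-k+1)(m-k)}.$$
Sum against the jump rates. The first term contributes at most $\rho_{m-1}$, which the killing cancels. The second contributes
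$$4\sum_k\binom{m-1}{k-2}\lambda_{m,k}\le4\int\frac{\Lambda(dx)}{1-x}\le8|\Lambda|.$$
So the killed generator applied to $m\mapsto1/\psi_m$ is at most $8|\Lambda|/\psi_m$. This proves (a).

(b) Consider a merger with $k\le m/2$. We have $\log(1-k/m)\ge-k/m-k^2/m^2$. By (5),
$$\log\frac{\psi_m}{\psi_{m-k+1}}\ge\frac{(k-1)\rho_{m-k+1}}{\psi_m}\ge\frac{(k-1)\rho_{m-1}}{\psi_m}-\frac{2k^2}{m^2}.$$
So the increment of $\log(Q\psi_b/\psi_{N^b})$ is at least $\zeta-3k^2/m^2$, where
$$\zeta=\frac{(k-1)\rho_{m-1}}{\psi_m}-\frac km,\qquad|\zeta|\le\frac{2k}m.$$
Both terms of $\zeta$ sum to $\rho_{m-1}$ against the rates $\binom mk\lambda_{m,k}$. Hence the sum of $\zeta$ over all mergers is a martingale. Also
$$\sum_k\binom mk\lambda_{m,k}\frac{k^2}{m^2}\le2|\Lambda|.$$
By the inequalities of Markov and Chebyshev, with probability at least $1-Ct$ we have $\sum k^2/m^2\le1/4$ and $\sum\zeta\ge-1$. On this event every merger has $k\le m/2$, and the bound follows.

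Finally, a merger spares one given block with probability $1-k/m$. It spares two given blocks with probability $(1-k/m)(1-k/(m-1))\le(1-k/m)^2$. ∎

### 4.2 Percolation on the coalescent tree

Our lower bounds use the percolation method of Lyons [15], in the form used for limsup sets in [14, 16]. The lemmas below replace the branching property by exchangeability.

Fix $d\in[0,D)$. Put Poisson marks on each lineage at rate $d/u$ at time $u\in(0,1)$. Let $\mathcal F_t$ be generated by the coalescent and the marks up to time $t$.

For $s<t$, $A\in\Pi(s)$ and $B\in\Pi(t)$, write $A\to B$ if $A\subset B$ and the line from $A$ to $B$ carries no mark. Let
$$Z_s(B)=\#\{A\in\Pi(s):A\to B\}.$$
By Lemma 4, $Z_s(B)/(s^dN_s)$ is a nonnegative martingale as $s\downarrow0$. Call $B$ *fertile* if its limit is positive. Fertility is $\mathcal F_t$-measurable. If $A$ is fertile and $A\to B$, then $B$ is fertile.

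A *$d$-rich sequence* consists of deterministic times $t_j\downarrow0$ and $\mathcal F_{t_j}$-measurable sets $\mathcal A_j$ of fertile blocks of $\Pi(t_j)$, such that $t_j^d\,\#\mathcal A_j\to\infty$ in probability. Its *limsup set* is the set of points of $S$ that lie in a block of $\mathcal A_j$ for infinitely many $j$.

**Lemma 6.** *Consider a nonempty countable family of $d$-rich sequences. Let $E\subset S$ be determined by $\Pi$ and contain the intersection of their limsup sets. Then almost surely $E\neq\varnothing$ and $\dim E\ge d$.*

*Proof.* Fix one sequence and a time $t<1$. Choose a block $B$ of $\Pi(t)$ uniformly, and let $s=t_j<t$. Given $\mathcal F_s$ and $Z_s(B)$, the set $\{A:A\to B\}$ is a uniform subset of $\Pi(s)$ of that size. So, for every $c>0$,
$$\mathbb P\big(Z_s(B)\ge cs^dN_s,\text{ and no }A\in\mathcal A_j\text{ has }A\to B\big)\le\mathbb E\,e^{-cs^d\#\mathcal A_j}\longrightarrow0.$$
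Thus almost surely every fertile $B\in\Pi(t)$ has, for arbitrarily large $j$, some $A\in\mathcal A_j$ with $A\to B$. This holds simultaneously for all the sequences and all times occurring in them.

We can therefore build a chain $\dots\to A_2\to A_1$ of fertile blocks that visits every sequence infinitely often. It defines a point of $E$ whose line has no marks in $(0,t]$, for some $t>0$. In particular $E\ne\varnothing$.

Now condition on $\Pi$ and suppose $\dim E<d$. For each $t>0$, the set $E$ has covers by balls of radii $r_i\le t$ with $\sum r_i^d$ arbitrarily small. The probability that some point of $E$ is unmarked in $(0,t]$ is at most $\sum(r_i/t)^d$, hence zero. So $\dim E<d$ has probability zero. ∎

**Lemma 7.** *Let $r\to0$ along a sequence. Let integers $n=n(r)$ and reals $K=K(r)$ satisfy*
$$Kr^{-d}\to\infty,\qquad \epsilon_r:=\int_0^r\varphi(n+Ku^{-d})\,du\to0 .$$
*Then w.h.p. $\Pi(r)$ has at least $Kr^{-d}/2$ fertile blocks that miss $[n]$.*

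*Proof.* Fix $r$ and take $s<r$. Select $m=\lfloor Ks^{-d}\rfloor$ blocks uniformly among the blocks of $\Pi(s)$ that miss $[n]$. This is possible with probability tending to one as $s\to0$, because $s^dN_s\to\infty$.

Given the marked tree, the probability that some selected $A$ has $A\to B$ for an infertile $B\in\Pi(r)$ is at most
$$\frac m{N_s-n}\sum_{B\text{ infertile}}Z_s(B).$$
This tends to zero almost surely as $s\to0$.

Keep a selected lineage *alive* until it is marked, merges with another alive lineage, or merges with a block meeting $[n]$. When it dies by a merger, replace it by a ghost that disappears independently at rate $d/u$.

Let $X_u$ count the alive lineages, and let $Y_u$ count the alive lineages and ghosts together. Then $Y$ is a pure death process, and $Y_u$ is binomial with parameters $m$ and $(s/u)^d$. Ghosts are created at mean rate at most $Y_u\rho_{n+Y_u-1}$. Size-biasing the binomial and using the concavity of $\varphi$, we get
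$$\mathbb E(Y_r-X_r)\le\int_s^r(u/r)^d\,\mathbb E[Y_u\rho_{n+Y_u-1}]\,du\le C\epsilon_r\,\mathbb EY_r.$$
Since $|\mathbb EY_r-Kr^{-d}|\le1$, it follows that
$$\mathbb P(X_r<Kr^{-d}/2)\le C(\epsilon_r+r^d/K),$$
uniformly in $s$. The lineages alive at time $r$ are unmarked and lie in distinct blocks that miss $[n]$. Letting $s\to0$ finishes the proof. ∎

## 5. Thick blocks

**Proposition 8.** *For $\gamma<D$, the expected number of blocks of $\Pi(t)$ of mass at least $t^\gamma$ is at most $t^{1-\beta\gamma-o(1)}$.*

*Proof.* Fix a large integer $L$ and put $n=\lceil Lt^{-\gamma}\rceil$. Given the masses, a block of mass at least $t^\gamma$ contains at least $L$ elements of $[n]$ with probability at least $1/2$. It therefore suffices to count blocks of size at least $L$ in the restriction of $\Pi(t)$ to $[n]$.

In this restriction, the expected number of mergers caused by $\nu$ before time $t$ is at most
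$$t\int\min(1,n^2x^2)\,\nu(dx)\le t\,n^{\beta+o(1)}.$$
This bounds the expected number of blocks whose history contains such a merger.

Any other block of size at least $L$ was built by binary Kingman mergers. This requires $\Lambda_0>0$, so $\gamma<D=1$. Such a block contains a set of $l\in[L,2L)$ integers that underwent $l-1$ mergers by time $t$. For a given set this has probability at most $(Ct)^{l-1}$. The expected number of these blocks is thus at most
$$C\sum_{L\le l<2L}n^lt^{l-1}\le Ct^{(1-\gamma)L-1},$$
which is $O(t)$ for large $L$. ∎

**Proposition 9.** *If $\gamma<D$ and $0\le d<\beta\gamma-1$, there is a $d$-rich sequence whose blocks at time $t_j$ have mass at least $t_j^\gamma$.*

*Proof.* Choose $\gamma'<\gamma$ with $d<\beta\gamma'-1$. Since $\beta\le1+1/D$, we have $d<\gamma'$. By the definition of $\beta$, there are integers $n\to\infty$ with $\nu([1/n,2/n])\ge n^{\beta-o(1)}$. Put
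$$t=n^{-1/\gamma'},\qquad r=t/2,\qquad\mu=r\,\nu([1/n,2/n]).$$
Then $t^d\mu\to\infty$.

Choose $\kappa\in(1/D,1/\gamma')$, so that $\varphi(q)\le Cq^\kappa$ for $q\ge1$. Then $t\varphi(n)\to0$ and $\kappa d<1$. With $K=2nr^d$ we get $\epsilon_r\le Crn^\kappa\to0$.

By Lemma 7, w.h.p. we can choose $n$ fertile blocks of $\Pi(r)$ that miss $[n]$; colour them red. Colour blue the blocks meeting $[n]$. By (6), w.h.p. there are at least $n/2$ of them.

A coloured lineage is *fresh* until it merges with another coloured lineage. The expected number that stop being fresh by time $t$ is at most $2nt\rho_{2n}=o(n)$. So w.h.p. at least $n/4$ of each colour remain fresh.

Call a Poisson point in $(r,t]\times[1/n,2/n]$ a *success* if at least $L$ fresh blue lineages and at least one fresh red lineage take part in it. While $n/4$ of each colour are fresh, each such point is a success with conditional probability at least $c(L)>0$. So w.h.p. there are at least $c(L)\mu/2$ successes.

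The expected number of successes whose resulting block merges with another coloured lineage before $t$ is at most $\mu t\rho_{2n}=o(\mu)$. The other successes give distinct blocks of $\Pi(t)$. Choose a red lineage in each. These lines are disjoint, so they are independently unmarked in $(r,t]$ with probability $2^{-d}$.

Hence w.h.p. at least $c\mu$ fertile blocks of $\Pi(t)$ contain $L$ elements of $[n]$. By the paintbox property, the probability that some block of mass less than $t^\gamma$ contains $L$ elements of $[n]$ is at most $n^Lt^{\gamma(L-1)}$. This tends to zero for large $L$. So the fertile blocks of mass at least $t^\gamma$ form a $d$-rich sequence. ∎

## 6. Thin blocks

Assume (H2) throughout this section. By (2), rounding $n$ and $p$ to integers affects only constants, so we ignore it.

**Proposition 10.** *Let $0<\gamma_0<\gamma$, $0\le d<D$ and $d\le f(\gamma)$. There is a $d$-rich sequence whose blocks at time $t_j$ have mass at most $t_j^{\gamma_0}$.*

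*Proof.* **Choice of scales.** Fix $\gamma'\in(\gamma_0,\gamma)$. We first find $\varepsilon>0$ and sequences $n\ge p\to\infty$ such that
$$n\ge\varphi(p)^{\gamma'},\qquad q\,\varphi(q)^{-d}\ge q^\varepsilon\,\frac{\psi(n)}{\psi(p)}\quad\text{for all }q\ge n.\tag{14}$$

Since $d\le f(\gamma)$, there are $p_0\to\infty$ such that, with $n=n_\gamma(p_0)$,
$$q\,\varphi(q)^{-d}\ge q^{-o(1)}\,\psi(n)/\psi(p_0)\quad\text{uniformly in }q\ge n.$$
Put $p=\min(n,p_0^{1+\delta})$. By (2) and (H2), the first inequality of (14) holds if $\delta>0$ is small.

Since $d<D$, we have $q\varphi(q)^{-d}\ge q^{2\varepsilon_0}$ for some $\varepsilon_0>0$ and all large $q$. This gives the second inequality when $p=n$ or $q^{\varepsilon_0}\ge n^2$. In the remaining case $q\le p_0^C$, so
$$\psi(p)/\psi(p_0)\ge p_0^\delta\ge q^{\delta/C},$$
and the second inequality follows again.

**Many fertile blocks.** Set
$$\sigma=\frac{\varepsilon}{2+2d},\qquad t=\frac1{\varphi(p)\log p},\qquad r=\frac{n^{-\sigma}}{\varphi(n)},\qquad K=n^\sigma\frac{\psi(n)}{\psi(p)} .$$
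Then $r<t$ eventually, and $K\to\infty$. Taking $q=n$ in (14) gives $Kr^{-d}\le n^{1-\varepsilon/2}$.

If $u\le r$ and $q=Ku^{-d}\ge n$, then $d>0$, and (14) gives
$$\varphi(q)^d\le q^{-\varepsilon}n^\sigma u^{-d}\le q^{-\varepsilon/2}u^{-d}\le u^{-d(1-\varepsilon/2)}.$$
Thus $\varphi(n+Ku^{-d})\le2\varphi(n)+u^{-1+\varepsilon/2}$ for all $u\le r$, and so $\epsilon_r\to0$.

By Lemma 7, w.h.p. we can colour red $\lceil Kr^{-d}/2\rceil$ fertile blocks of $\Pi(r)$ that miss $[n]$. Colour blue the blocks meeting $[n]$. By (6), w.h.p. the total number $b$ of coloured blocks lies in $[n/2,2n]$.

**Many of them stay small.** Follow the coloured lineages from $r$ to $t$. Since $t\varphi(p)\to0$, (6) applied to $p/2$ of them shows that w.h.p. at least $p/4$ coloured blocks remain. Lemma 5(b) then gives $Q\ge c\,\psi(p)/\psi(n)$ w.h.p.

Count the red lineages that merge with no other coloured lineage and receive no mark in $(r,t]$. Given $\mathcal F_r$ and the block-counting path of the coloured lineages, this count has mean at least
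$$\tfrac12Kr^{-d}\,Q\,(r/t)^d\ge c\,n^\sigma t^{-d}.$$
By the last statement of Lemma 5(b), its conditional variance is at most its conditional mean. So w.h.p. at least $cn^\sigma t^{-d}$ fertile blocks of $\Pi(t)$ miss $[n]$.

The probability that some block of mass greater than $y=(\log n)^2/n$ misses $[n]$ is at most $(1-y)^n/y\to0$. By (14), $y\le t^{\gamma_0}$ eventually. So the fertile blocks of mass at most $t^{\gamma_0}$ form a $d$-rich sequence. ∎

**Proposition 11.** *Let $\gamma>0$, $0\le d<D$ and $d>f(\gamma)$. Almost surely, for every $\gamma_1>\gamma$, the set $\mathrm{Thin}(\gamma_1)$ has dimension at most $d$, and it is empty if $d=0$.*

*Proof.* Deleting the Poisson points with $x>1/2$ does not change the coalescent near time zero. It changes $\psi_n$ by $O(n)=o(\psi(n))$. We may therefore use Lemma 5(a) while keeping the functions $\psi$ and $v$.

Let $t$ run through small negative powers of two. Put $p=v(t)$ and $n=n_\gamma(p)$. By (3), $1/t\le\varphi(p)\le t^{-1-o(1)}$. There is a fixed $\varepsilon>0$ such that, for each such $t$, some $q\ge n$ satisfies
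$$q\,\psi(p)/\psi(n)\le\varphi(q)^{d-\varepsilon}.\tag{15}$$
Since $d<D$, this excludes $n=p$. Hence $n=\varphi(p)^\gamma=t^{-\gamma+o(1)}$.

Call a block of $\Pi(t)$ *small* if its mass is at most $1/(2n)$. Every point of $\mathrm{Thin}(\gamma_1)$ lies in a small block for infinitely many of our times $t$. We will cover the small blocks by blocks of $\Pi(r)$, for a suitable $r\le t$.

Let $G$ be the event that $v(s)/2\le N_s\le2v(s)$ for $s=r$ and $s=t$. By (4), almost surely $G$ holds for all small $t$. Put $\delta=\varepsilon/(6+6d)$. We claim that deterministic $r\le t$ and $z>0$ can be chosen so that
$$\mathbb P\Big(G,\ \frac{N_r}{\psi_{N^n_r+1}}>Cz\Big)\le t^{\delta/2},\qquad z\,\psi(p)\,r^d\le t^{\varepsilon/2}.\tag{16}$$

*Case 1: $\varphi(q)\ge t^{-\delta}\varphi(n)$.* Take $r=T(q)\le t$ and $z=q/\psi(n)$. By (6), (3) and (H2),
$$\mathbb P(N_r^n<n/2)\le C\varphi(n)\frac{\log\varphi(q)}{\varphi(q)}\le t^{\delta-o(1)}.$$
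On $G$ we have $N_r\le2q$, which gives the first part of (16). By (15) and (3), $z\psi(p)r^d\le\varphi(q)^{-\varepsilon+o(1)}\le t^{\varepsilon/2}$.

*Case 2: $\varphi(q)<t^{-\delta}\varphi(n)$.* Take $r=z=t^{-2\delta}/\varphi(n)$. Since $q\ge n$, (15) gives $\psi(p)/\varphi(n)\le\varphi(n)^dt^{\varepsilon-\delta d}$. Hence $\psi(p)r^{1+d}\le t^{\varepsilon/2}$, which is the second part of (16).

This also forces $r\le t$. Otherwise $p\le t\psi(p)\le t^{-d}\le\varphi(p)^d$, contradicting $d<D$.

The difference $N_r-N_r^n$ counts the integers $j>n$ that are singletons in the restriction of $\Pi(r)$ to $[j]$. By Lemma 5(a), with the convention $0/0=0$,
$$\mathbb E\Big[\frac{N_r-N^n_r}{\psi_{N_r}}\Big]\le C\sum_{j>n}\frac1{\psi_j}\le CT(n).$$
Therefore, by (3),
$$\mathbb P(G,\ N^n_r<N_r/2)\le CT(n)\varphi(v(r))\le t^{2\delta-o(1)}.$$
On the rest of $G$, we have $N_r/\psi_{N^n_r+1}\le C/\varphi(v(r))\le Cr$. This proves (16).

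*The cover.* Let $M$ count the blocks of $\Pi(r)$ contained in small blocks of $\Pi(t)$. Let $M'$ count those contained in blocks of $\Pi(t)$ that miss $[n]$.

Apply Lemma 5(a) at time $r$ to the blocks meeting $[n]$ together with one other block, and sum over that other block. This gives
$$\mathbb E\big[M'/\psi_{N_t}\mid\mathcal F_r\big]\le CN_r/\psi_{N_r^n+1}.$$
By (16) and Markov's inequality,
$$\mathbb P\big(G,\ M'\ge t^{-\delta}z\psi(p)\big)\le Ct^{\delta/2}.$$

The space $(S,\eta)$ determines $G$ and $M$. Given this space, each small block misses $[n]$ with probability at least $1/2$. So the number of blocks counted by both $M$ and $M'$ is at most $M$ and has conditional mean at least $M/2$. Hence $\mathbb P(M'\ge M/4\mid S,\eta)\ge1/3$, and
$$\mathbb P\big(G,\ M\ge4t^{-\delta}z\psi(p)\big)\le Ct^{\delta/2}.$$

By Borel–Cantelli and (16), almost surely $Mr^d\le4t^{\varepsilon/2-\delta}$ for all small $t$ in our sequence. These bounds are summable, which gives the dimension bound. If $d=0$, they force $M=0$ eventually. ∎

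## 7. Proofs of Theorems 2 and 3

**Lower bounds.** For each rational $d\in[0,D)$, take the following countable family of $d$-rich sequences:

- one from Proposition 9 for each rational $\gamma<D$ with $\beta\gamma-1>d$;
- under (H2), one from Proposition 10 for each rational $\gamma_0>0$ such that $f(\gamma)\ge d$ for some $\gamma>\gamma_0$.

If the family is nonempty, let $E_d$ be the intersection of the corresponding sets $\mathrm{Thick}(\gamma)$ and $\mathrm{Thin}(\gamma_0)$. By Lemma 6, almost surely every such $E_d$ is nonempty and has dimension at least $d$.

By rational approximation, $E_d\subset\mathrm{Thick}(\gamma_1)$ whenever $\gamma_1<D$ and $\beta\gamma_1-1\ge d$. Under (H2), likewise $E_d\subset\mathrm{Thin}(\gamma_2)$ whenever $f(\gamma_2)\ge d$. This gives all lower bounds in Theorem 2 and in parts 1 and 2 of Theorem 3. Taking $d=0$ gives the nonemptiness claims, including the endpoints.

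**Upper bound for thick points.** If $\gamma_1<\gamma<D$, each point of $\mathrm{Thick}(\gamma_1)$ lies in a block of mass at least $t^\gamma$ for infinitely many $t=2^{-j}$. Apply Proposition 8 and Borel–Cantelli for all rational $\gamma$, and let $\gamma\downarrow\gamma_1$. The set is empty if $\beta\gamma_1<1$, and otherwise has dimension at most $\beta\gamma_1-1$. This completes Theorem 2.

**Upper bound for thin points.** Under (H2), (3) and (4) give a sequence $t\to0$ along which $N_t\le t^{-D-o(1)}$. So $\dim S\le D$.

For $\gamma<\gamma_1$ we have $n_\gamma(p)\le n_{\gamma_1}(p)\le n_\gamma(p)\varphi(p)^{\gamma_1-\gamma}$. By (2), it follows that
$$f(\gamma)\le f(\gamma_1)+2(\gamma_1-\gamma).$$
Proposition 11, applied for all rational $\gamma$ and $d$, now gives the upper bound and the emptiness claim in part 1 of Theorem 3. The upper bound in part 2 follows from part 1 and Theorem 2.

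**Part 3 of Theorem 3.** Let $F_t$ be the mass of the block containing $1$. Given $F_t\ge1/n$, this block contains one of $2,\dots,n+1$ with probability at least $1/2$. Hence $\mathbb P(F_t\ge1/n)\le2t\rho_n$.

For $n=\lceil t^{-\gamma}\rceil$ with $\gamma<D$, this bound is summable over $t=2^{-j}$. So the lower local dimension of $\eta$ is at least $D$ almost everywhere. By the mass distribution principle, every set of positive $\eta$-measure has dimension at least $D$.

Along a sufficiently sparse sequence with $N_t\le t^{-D-o(1)}$, the blocks of mass less than $t^{D+\varepsilon}$ have summable total mass, for each $\varepsilon>0$. Thus $\eta(\mathrm{Thick}(D))=1$. Together with $\dim S\le D$, this proves part 3. ∎
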